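# Identifiability of dynamical networks with partial node measurements and known model orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** When every node of a linear dynamical network is excited, generic identifiability is decided by vertex-disjoint paths to the measured nodes. This theorem of Hendrickx, Gevers and Bazanella presumes that the orders of the transfer functions are unknown. We treat the case where the orders of an arbitrary subset of the edges are known, static gains included. A node with suitable outgoing dynamics then acts as a *virtual sensor*. If no edge has order one, an edge is generically identifiable exactly when the path condition holds with the virtual sensors added to the real ones. For first-order edges this rule is false, because poles can be exchanged in two different ways. Accounting for both gives a necessary and sufficient graph condition for the whole network, valid for all orders and checkable in polynomial time.

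**Index Terms:** network identifiability, system identification, structured systems.

## I. Introduction

This paper concerns networks whose nodes are linked by scalar transfer functions. The graph is known, every node receives a known excitation, and only some nodes are measured. We ask which transfer functions are determined by the map from excitations to measurements.

Network identifiability was first studied with all nodes measured [2], [3]. Hendrickx, Gevers and Bazanella [1] settled the case of partial measurements: the edges leaving a node are generically identifiable if and only if its out-neighbors are joined to measured nodes by vertex-disjoint paths. Later work has covered non-generic identifiability [4], edges with known transfer functions [5], and partial excitation [6]–[8]. In the last setting, Hansson [9] showed that local identifiability does not imply global identifiability.

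The necessity proof in [1] compares the true network with networks of arbitrary order. In practice, one often knows that some edges are static gains and that others have a given order. This raises three questions.

1. Which edges become identifiable through such knowledge?
2. Can the answer still be read from the graph?
3. When do isolated alternative solutions exist?

The closest results known to us concern special structures. Kivits and Van den Hof [10] exploit the polynomial description of diffusively coupled networks. Da Mata, Hansson and Andersen [11] recover transfer functions of prescribed orders in a particular subnetwork. Hansson [9] notes that families of prescribed order need a separate analysis.

Our main contribution is a necessary and sufficient condition for generic global identifiability, for any graph, any orders, and any subset of edges whose orders are known (Theorem V.2 and Corollary VI.1). We also characterize individual edges when no edge has order one (Theorem V.1). When no order is known, these results reduce to the main theorems of [1].

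Section II states the problem and Section III gives examples. Section IV defines the virtual sensors. Section V treats the edges leaving one node. Section VI treats the whole network and known delays, and Section VII discusses complexity.

## II. Statement of the problem

The graph has a set $V$ of $L$ nodes and no self-loops. The edge $(u,v)$ carries the transfer function $G_{vu}$. The matrix $C$ selects the set $\mathcal C$ of measured nodes. As in [1], the data determine $CT$, where
$$M=I-G,\qquad T=M^{-1}.$$
Each edge has an order $n_{vu}\ge0$ and real coefficients:
$$G_{vu}(z)=\frac{\beta_nz^n+\dots+\beta_0}{z^n+\alpha_{n-1}z^{n-1}+\dots+\alpha_0},\qquad n=n_{vu}.$$
This is the parametrization of [1] without the delay factor, which is considered in Section VI. An edge is *static* if its order is zero and *dynamic* otherwise.

**Standing assumptions.**

- Each edge is declared either *bounded* (its order is known) or *free*.
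- Each feedthrough $G_{vu}(\infty)$ ranges over a given nonempty open subset of $\mathbb R$, and $I-G(\infty)$ is invertible for all choices in these sets.

The second assumption says that the edges are parametrized independently and that every model is well posed. One may take $(-1/L,1/L)$ for every edge, or $\mathbb R$ if the graph is acyclic. It excludes ambiguities obtained by reversing a loop, which are familiar from cyclic causal models [12]. As in Definition 1 of [1], no stability constraint is placed on the coefficients.

A real proper matrix $\tilde G$ is *admissible* if it is consistent with the graph, its feedthroughs lie in the given sets, and its entry on each bounded edge $(u,v)$ has McMillan degree at most $n_{vu}$. It is a *competitor* of $G$ if also $C(I-\tilde G)^{-1}=CT$.

**Definition 1.** The edge $(i,j)$ is *generically identifiable* if, for almost all coefficients of $G$, every competitor satisfies $\tilde G_{ji}=G_{ji}$.

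Almost all coefficient vectors are algebraically independent over $\mathbb Q$, and we assume this of $G$ throughout. Then
$$G_{vu}=c_{vu}+\sum_e\frac{r_e}{z-a_e},$$
and all feedthroughs, residues and poles in the network are algebraically independent. We call them the *parameters*.

Let $b(S,Y)$ be the maximum number of vertex-disjoint paths from $S$ to $Y$, trivial paths included. We use Proposition V.1 of [1]: whenever the edge entries are algebraically independent,
$$\operatorname{rank}T_{Y,S}=b(S,Y). \tag{1}$$
This applies both to $G$ and to $G(\infty)$.

## III. Motivating examples

**Example 1.** Take the edges $(1,2),(1,3),(2,4),(3,4)$, with $G_{43}$ static, and measure node 4. The data are $G_{42}$, $G_{43}$ and $G_{42}G_{21}+G_{43}G_{31}$.

If $G_{21}$ and $G_{31}$ are free, they are not identifiable. If they are known to be static, they are identifiable exactly when $G_{42}$ is dynamic. Dynamics leaving node 2 thus replace a sensor at node 2.

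Now let $G_{21}$ and $G_{31}$ be bounded and dynamic, and let $G_{42}=c+r/(z-a)$. Then
$$\frac{G_{42}(z)}{z-a'}=\frac{G_{42}(a')}{z-a'}-\frac{G_{42}(z)-c}{a'-a}.$$
Hence $G_{21}$ and $G_{31}$ can exchange poles, with their feedthroughs absorbing the difference. Theorem V.1 will show that this is impossible when $G_{42}$ has order at least two.

**Example 2.** Take the bounded edges $(1,2),(2,1),(1,3)$ and measure node 3. Let $G_{21}$ be static, $G_{12}$ of order one, and $G_{31}$ dynamic. The data determine $G_{12}$ and $G_{31}/(1-G_{21}G_{12})$. The zero of $1-G_{21}G_{12}$ moves with $G_{21}$, so it can be exchanged with a pole of $G_{31}$.

## IV. Basic results

Fix a node $i$.

**Notation and definitions.**

- $N$ is the set of out-neighbors of $i$, and $F\subseteq N$ is the set of heads of the free edges leaving $i$.
- $R=\{v: b(F\cup\{v\},\mathcal C)>b(F,\mathcal C)\}$ and $J=N\cap R$. Every edge from $i$ to $J$ is bounded.
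- For $u\notin\mathcal C\cup\{i\}$, $\delta_u$ is the total order of the edges from $u$ into $R$.
- Such a node $u$ is a *virtual sensor* if $\delta_u\ge1$. The set $\mathcal C^*$ consists of $\mathcal C$ and the virtual sensors.
- A virtual sensor $u$ is *weak* if $\delta_u=1$ and $b(N,\mathcal C^*\setminus\{u\})<b(N,\mathcal C^*)$. The set $\mathcal C^\circ$ is $\mathcal C^*$ without the weak virtual sensors.

Let $U$ be the set of unmeasured nodes whose column of $M$ has a nonzero entry in a row of $R$, and put $W=M_{R,U}$. Define
$$\Xi(S,Y)=\{\xi\in\mathbb C(z)^{U}:\ \xi\text{ vanishes on }Y,\ W\xi\text{ is supported on }S\}.$$
Choose $F_0\subseteq F$ indexing a basis of the columns of $T_{\mathcal C,F}$. We write $\mathbf e_v$ for unit vectors.

The next two lemmas adapt standard arguments for generic matrices [13]. The first eliminates the free edges.

**Lemma IV.1.**

(i) $W$ has full column rank, even after any one row is deleted.

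(ii) If $CT\Delta=0$, then $x=T\Delta$ vanishes on $\mathcal C$ and $\Delta_R=Wx_U$. Conversely, if $\Delta_R$ is in the range of $W$, then $\Delta$ can be modified on $F_0$ so that $CT\Delta=0$. This *completion* preserves realness and properness, and its value at infinity depends linearly on $\Delta(\infty)$.

(iii) For $\mathcal C\subseteq Y\subseteq\mathcal C\cup U$,
$$b(F\cup S,Y)=b(F,\mathcal C)+|S\cap R|-\dim\Xi(S,Y). \tag{2}$$
The same formula holds with $W(\infty)$ in place of $W$.

**Proof.** The row space of $CT$ is the left kernel of the unmeasured columns of $M$. By (1), $v\in R$ exactly when some vector of this space vanishes on $F$ but not at $v$. The vectors of this space that vanish on $F$ are therefore the left null vectors of $W$, extended by zeros. In particular, every row of $W$ lies in a minimal dependent set $R_0$ of rows.

Distinct terms of a minor of $M$ are distinct monomials. By Hall's theorem, the rows $R_0$ thus meet only $|R_0|-1$ columns of $W$. By minimality, all maximal minors of the resulting submatrix are nonzero. So if $W\xi$ has at most one nonzero entry, $\xi$ vanishes on these columns. Every column meets some $R_0$, which proves (i).

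The first claim of (ii) follows from $\Delta=Mx$. By the description of the left null vectors, $\Delta_R$ is in the range of $W$ exactly when $CT\Delta$ is in the range of $T_{\mathcal C,F_0}$. This matrix has full column rank at infinity by (1), which gives the rest of (ii).

By (i) and (ii), $\Delta\mapsto(T\Delta)_U$ maps $\ker T_{Y,F\cup S}$ onto $\Xi(S,Y)$. The kernel of this map is $\ker T_{\mathcal C,(F\cup S)\setminus R}$, and the latter matrix has rank $b(F,\mathcal C)$. Counting dimensions gives (2). The argument applies equally to $G(\infty)$. ∎

Let $A$ be $W$ with column $i$ removed, if that column is present.

**Lemma IV.2.** Let $\xi$ be a rational vector and $\zeta\in\mathbb C\cup\{\infty\}$. If $A\xi$ is regular at $\zeta$, so is $\xi$. If moreover $\zeta$ is a pole of column $u$ of $A$, then $\xi_u(\zeta)=0$. In particular, if $A\xi$ is constant, then $\xi$ is constant and vanishes on $\mathcal C^*$.

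**Proof.** Different rows have disjoint sets of parameters. A number that is algebraic over the parameters outside row $v$, for every $v$, is therefore algebraic over $\mathbb Q$. So there is a row $v$ such that $\zeta$ is infinite, algebraic over $\mathbb Q$, or transcendental over the parameters of the other rows.

In each case, $A$ without row $v$ is regular at $\zeta$ and has full column rank there, by Lemma IV.1(i). In the first two cases this holds because the values of the edges at $\zeta$ are algebraically independent. Hence $\xi$ is regular at $\zeta$.

A pole of column $u$ belongs to a single entry of $A$. The row of that entry forces $\xi_u(\zeta)=0$. ∎

## V. Path-based results

### A. A linear algebraic reformulation

In Subsections A–C we assume $J\neq\emptyset$, so that $i\in\mathcal C\cup U$. Let $k\subset\mathbb C$ be the algebraic closure of the field generated by the parameters of the edges not leaving $i$.

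Choose a real matrix $\tau$ over $k(z)$, of full row rank, whose kernel is the range of $A$. Denote its columns by $\tau_v$, $v\in R$. Put
$$S_0=\begin{cases}(J\cup\{i\})\cap R,& i\notin\mathcal C,\\ J,& i\in\mathcal C,\end{cases}\qquad \Lambda=\operatorname{span}_{\mathbb C}\{\tau_s:s\in S_0\}.$$
Let $m$ be column $i$ of $M$ restricted to $S_0$, extended by zeros to $R$, and let $p=\tau m$. Define $\tilde m$ and $\tilde p$ in the same way for a competitor.

**Lemma V.1.** Let $\Delta$ be column $i$ of $\tilde G-G$ for a competitor $\tilde G$. Let $x=T\Delta$, and let $x'$ be its restriction to the columns of $A$. Then $CT\Delta=0$. The function $\varphi=1-x_i$ is nonzero, and
$$\varphi m-\tilde m=Ax',\qquad \tilde p=\varphi p. \tag{3}$$
If $i\in\mathcal C$, then $\varphi=1$.

**Proof.** We have $CT(I-\tilde G)=C$, hence $CT\Delta=0$. Lemma IV.1(ii) gives $m-\tilde m=x_im+Ax'$, which is (3). Replacing only column $i$ of $G$ by that of $\tilde G$ gives an admissible matrix $\hat G$. Thus $\det(I-\hat G)=\varphi\det M$ is nonzero. ∎

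There is a converse. Suppose that a real proper $\tilde m$, supported on $S_0$, respects the order bounds on $J$ and equals $1$ at $i$ when $i\in S_0$. Suppose that $\tau\tilde m$ is a multiple of $p$, and equals $p$ if $i\in\mathcal C$. Then completing $m-\tilde m$ gives a competitor, provided $\tilde m(\infty)$ is close enough to $m(\infty)$.

We record three facts. Ranks and parallelism are taken over $\mathbb C(z)$.

- By (2),
$$\operatorname{rank}\{\tau_s:s\in S\cap R\}=b(F\cup S,\mathcal C\cup\{i\})-b(F,\mathcal C). \tag{4}$$
- Each $\tau_j$, $j\in J$, is nonzero, since row $j$ occurs in a left null vector of $W$. If $i\notin\mathcal C$, the same reason shows that $\tau_j$ is not a multiple of $p$. In that case $p\ne0$ by Lemma IV.1(i), and (2) gives
$$\operatorname{rank}\Lambda=1+b(N,\mathcal C)-b(F,\mathcal C)\ge2. \tag{5}$$
- The vectors $\xi$ with $A\xi$ supported on $S_0$ are the restrictions of the vectors of $\Xi(N,\mathcal C)$. Indeed, if $i\in S_0$, a multiple of column $i$ cancels the entry in row $i$. The same holds at infinity. We refer to this fact as $(\ast)$.

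### B. Generic properties of the poles

Call $S\subseteq S_0$ *saturated* if, for $a\in\mathbb C\setminus k$,
$$y\in\mathbb C^S,\quad(\tau y)(a)=0\quad\Longrightarrow\quad\frac{\tau y}{z-a}\in\Lambda .$$
This does not depend on $a$, since all such $a$ are transcendental over $k$.

The next proposition is the step that rules out distant solutions. It is proved in the Appendix.

**Proposition V.1.** If $\varphi$ in (3) is not constant, then $i\notin\mathcal C$, some edge from $i$ to $J$ is dynamic, $\Lambda$ has rank two, and $S_0$ is saturated.

**Lemma V.2.** Suppose that $\varphi$ is constant. Each pole $a$ of $G_{ji}$, $j\in J$, is a simple pole of exactly one $\tilde G_{j'i}$, $j'\in J$, and these entries of $\tilde G$ have no other poles. Moreover, $\tau_j=\mu\tau_{j'}$ for some $\mu\in k(z)$, and the residue is multiplied by $\varphi\mu(a)$. If $j'\ne j$, then $\{j,j'\}$ is saturated.

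**Proof.** The poles $a_e$ of the edges from $i$ to $J$ lie outside $k$. They are therefore poles of $p$, and hence of $\tilde p$. Their number is $\sum_{j\in J}n_{ji}$, which exhausts the order available to the competitor.

Comparing residues shows that $\tau_j(a)$ and $\tau_{j'}(a)$ are parallel. As $a\notin k$, so are $\tau_j$ and $\tau_{j'}$, and the formula for the residue follows. Equation (3) now gives
$$\sum_e r_e\,\frac{\tau_{j(e)}-\mu_e(a_e)\tau_{j'(e)}}{z-a_e}\in\Lambda .$$
The $r_e$ are algebraically independent over the field generated by $k$ and the poles. Each fraction therefore lies in $\Lambda$. ∎

### C. Saturated sets and vertex-disjoint paths

Let $X(S)$ be the union of the supports of the vectors $\xi$ for which $A\xi$ is supported on $S$.

**Lemma V.3.** A set $S\subseteq S_0$ is saturated if and only if $X(S)\cap\mathcal C^\circ=\emptyset$. In that case, each vector $y/(z-a)$ in the definition is the sum of a constant vector and a vector $Ax$, where $x$ vanishes on $\mathcal C^\circ$.

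**Proof.** Let $\mathcal Y$ consist of the restrictions to the virtual sensors of the constant vectors $\eta$ for which $A(\infty)\eta$ is supported on $S_0$. By $(\ast)$ and (2) at infinity,
$$\mathbf e_u\in\mathcal Y\iff b(N,\mathcal C^*\setminus\{u\})<b(N,\mathcal C^*).$$

Fix $a\notin k$. The vectors $y$ in the definition are those of the form $A(a)\xi$ that are supported on $S$. The supports of these $\xi$ cover exactly $X(S)$.

The relation $\tau y/(z-a)\in\Lambda$ means that $Ax=y/(z-a)+y'$ for a rational $x$ and a constant $y'$ supported on $S_0$. By Lemma IV.2,
$$x=\frac{\xi}{z-a}+\eta$$
with $\eta$ constant. Furthermore, $x_u$ vanishes at the $\delta_u$ poles of column $u$, and $y'=A(\infty)\eta$. Conversely, every $x$ with these properties is a solution.

If $\delta_u\ge2$, the vanishing condition means $\xi_u=\eta_u=0$. If $\delta_u=1$, with pole $a_u$, it means $\eta_u=\xi_u/(a-a_u)$. Thus $S$ is saturated exactly when every such $\xi$ satisfies two conditions:

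- $\xi_u=0$ whenever $\delta_u\ge2$;
- the vector with entries $\xi_u/(a-a_u)$ for $\delta_u=1$, and zeros elsewhere, lies in $\mathcal Y$.

Both hold if all virtual sensors in $X(S)$ are weak, and then $x$ vanishes on $\mathcal C^\circ$.

For the converse, let $k_1$ be generated by $a$ and the entries of $A(a)$ and $A(\infty)$. The poles $a_u$ with $\delta_u=1$ are algebraically independent over $k_1$. Indeed, $(c,r,a_u)\mapsto(c,\,c+r/(a-a_u),\,a_u)$ is birational. Both $\mathcal Y$ and the space of vectors $\xi$ are defined over $k_1$.

Take $\xi$ and an equation $\ell$ of $\mathcal Y$, both over $k_1$. Then $\sum_u\ell_u\xi_u/(a-a_u)=0$ forces $\ell_u\xi_u=0$ for each $u$. Hence $\mathbf e_u\in\mathcal Y$ for every virtual sensor $u\in X(S)$, and all of these are weak. ∎

By (2) and $(\ast)$, the lemma can be restated as follows:
$$S\text{ is saturated}\iff b(F\cup S,\mathcal C^\circ\cup\{i\})=b(F\cup S,\mathcal C\cup\{i\}), \tag{6}$$
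$$S_0\text{ is saturated}\iff b(N,\mathcal C^\circ)=b(N,\mathcal C). \tag{7}$$

### D. Necessary and sufficient conditions for generic identifiability

**Theorem V.1.** Let $S\subseteq N$, and consider the condition
$$b(N,Y)=|S|+b(N\setminus S,Y). \tag{8}$$
For generic identifiability of the edges from $i$ to $S$, condition (8) is necessary with $Y=\mathcal C^*$ and sufficient with $Y=\mathcal C^\circ$.

Condition (8) with $Y=\mathcal C^*$ is necessary and sufficient in each of the following cases:

- there is no weak virtual sensor, for instance because no edge has order one;
- no bounded edge leaving $i$ is dynamic.

**Proof.** By (1), condition (8) says that every vector of $\ker T_{Y,N}$ vanishes on $S$.

*Necessity.* The space $\Xi(N,\mathcal C^*)$ is defined by constant real equations. This is because its vectors vanish on the virtual sensors, and column $i$ of $W$ is constant outside the rows $J$. It thus has a basis of real constant vectors $\xi$. For each of these, the entry of $W\xi$ at $j\in J$ is a constant plus a constant multiple of $G_{ji}$.

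Complete these vectors $W\xi$, and also the vectors $\mathbf e_v$ with $v\in N\setminus(R\cup F_0)$. By the proof of Lemma IV.1(iii), the resulting vectors $\Delta$ span $\ker T_{\mathcal C^*,N}$. For each of them, $G+\varepsilon\Delta\mathbf e_i^{\mathsf T}$ is a competitor when $\varepsilon$ is small. If (8) fails, one of them is nonzero on $S$.

*Sufficiency.* Let $\Delta$ and $x=T\Delta$ come from a competitor. We show that $x$ vanishes on $\mathcal C^\circ$, so that $\Delta\in\ker T_{\mathcal C^\circ,N}$.

If $J=\emptyset$, then $\Delta_R=0$ and $x_U=0$, so $x$ vanishes even on $\mathcal C^*$. Assume $J\ne\emptyset$.

If $\varphi$ is not constant, then $S_0$ is saturated by Proposition V.1. By (3), $x'$ is supported on $X(S_0)$, which avoids $\mathcal C^\circ$ by Lemma V.3.

If $\varphi$ is constant, Lemma V.2 shows that $Ax'$ is a constant vector plus multiples of vectors $(\mathbf e_j-\mu(a)\mathbf e_{j'})/(z-a)$, with $\{j,j'\}$ saturated. By Lemma V.3, we can subtract from $x'$ a vector vanishing on $\mathcal C^\circ$ so that $Ax'$ becomes constant. Lemma IV.2 then gives the claim.

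Finally, suppose that no bounded edge leaving $i$ is dynamic. Then $\varphi$ and $Ax'$ are constant, so $x$ vanishes on $\mathcal C^*$. ∎

**Comment.** If all edges leaving $i$ are free, then $J=\emptyset$ and $\ker T_{\mathcal C^*,N}=\ker T_{\mathcal C,N}$. Condition (8) then becomes the condition of Theorems V.1 and V.2 of [1].

Examples 1 and 2 show that weak virtual sensors cannot always be counted as sensors. The next theorem shows that the two kinds of pole exchange seen there are the only additional obstructions.

**Theorem V.2.** For arbitrary orders, the edges leaving $i$ are all generically identifiable if and only if the following three conditions hold.

(a) $b(N,\mathcal C^*)=|N|$.

(b) For any two distinct bounded dynamic edges $(i,j)$ and $(i,j')$,
$$b(F\cup\{j,j'\},\mathcal C^\circ\cup\{i\})=|F|+2 .$$

(c) If $i\notin\mathcal C$ and $b(N,\mathcal C^\circ)=|F|+1$, then
$$b(F\cup\{j,v\},\mathcal C\cup\{i\})=|F|+1$$
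for every bounded dynamic edge $(i,j)$ and every dynamic edge $(u,v)$ with $b(N,\mathcal C\cup\{u\})>b(N,\mathcal C)$.

**Proof.** Condition (a) is necessary by Theorem V.1, so assume it. By (2),
$$b(F,\mathcal C)=|F|,\qquad J=N\setminus F,\qquad \Xi(N,\mathcal C^*)=0.$$
The case $J=\emptyset$ is covered by Theorem V.1, so let $J\ne\emptyset$. If $i\notin\mathcal C$, then $i\in R$, since otherwise $\mathbf e_i\in\Xi(N,\mathcal C^*)$.

The $\tau_s$, $s\in S_0$, are linearly independent over $\mathbb C$. To see this, let $y=A\eta$ be constant and supported on $S_0$. Lemma IV.2 shows that $\eta$ vanishes on $\mathcal C^*$. By $(\ast)$ it extends to a vector of $\Xi(N,\mathcal C^*)$, so it is zero.

By (4) and (6), condition (b) fails for $j,j'$ exactly when $\tau_j$ and $\tau_{j'}$ are parallel and $\{j,j'\}$ is saturated. By (5) and (7), the premise of (c) says that $i\notin\mathcal C$, that $\Lambda$ has rank two, and that $S_0$ is saturated.

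*Sufficiency.* Suppose first that $\varphi$ is not constant. By Proposition V.1, the premise of (c) holds and there is a dynamic edge $(i,j)$ with $j\in J$. Let $R'$ be the set of $v\in R$ for which $\tau_v$ is not a multiple of $\tau_j$.

Every $u\in X(S_0)$ satisfies $b(N,\mathcal C\cup\{u\})>b(N,\mathcal C)$, by $(\ast)$ and (2). So does $u=i$ if it has an edge into $R'$, by (4). Condition (c) therefore says that all edges from $X(S_0)\cup\{i\}$ into $R'$ are static.

Take $s,s'\in S_0\cap R'$. Since $\Lambda$ has rank two, there are rational $\mu,\mu'$ and a vector $\xi$ supported on $X(S_0)$ with
$$A\xi=\mathbf e_s-\mu\mathbf e_{s'}-\mu'\mathbf e_j.$$
On the rows $R'$, this linear system in $(\xi,\mu)$ has constant coefficients, so it has a constant solution. Hence, modulo $\tau_j$, the vector $\tau_s$ is a constant multiple of $\tau_{s'}$. The same then holds for $p$ and $\tilde p$. Since $p$ is nonzero modulo $\tau_j$, the factor $\varphi$ is constant, a contradiction.

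So $\varphi$ is constant. By (b) and Lemma V.2, no pole moves to another edge. Thus $\varphi m-\tilde m$ is a constant vector supported on $S_0$ and annihilated by $\tau$, and it must be zero. If $i\notin\mathcal C$, its entry $i$ gives $\varphi=1$. Hence $\Delta_J=0$, and $b(F,\mathcal C)=|F|$ gives $\Delta_F=0$.

*Necessity of (b).* Suppose that $\tau_j=\mu\tau_{j'}$ and that $\{j,j'\}$ is saturated. Take all poles real. Let $a$ and $a'$ be poles of $G_{ji}$ and $G_{j'i}$. Then
$$\frac{\tau_j}{z-a}\in\frac{\mu(a)\tau_{j'}}{z-a}+\Lambda,\qquad \frac{\tau_{j'}}{z-a'}\in\frac{\tau_j}{\mu(a')(z-a')}+\Lambda .$$
Substituting gives a second real representation of $p$, with the two poles exchanged. Its constant terms tend to the original ones as the two residues tend to zero. If $i\notin\mathcal C$, divide by the coefficient of $\tau_i$. The converse of Lemma V.1 then gives a different competitor for all small residues. By Fubini's theorem, this happens on a set of positive measure.

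*Necessity of (c).* Let $j$ and $(u,v)$ violate (c). Then $v\in R$, the vector $\tau_v$ is not a multiple of $\tau_j$, and $u\in X(S_0)\cup\{i\}$. Again take all poles real.

Write $\wedge$ for the determinant on the plane spanned by $\Lambda$. Up to a common factor, the functions $\tau_s\wedge\tau_j$, $s\in S_0$, are signed minors of $A$. Regard them as polynomials in the edge entries and divide by their greatest common divisor. We obtain polynomials $h_s$ of degree at most one in each entry. Put
$$\omega=\sum_{s\in S_0}h_sm_s.$$
This is proportional to $p\wedge\tau_j$ and does not involve $G_{ji}$.

We claim that $\omega$ depends on $G_{vu}$. If $u=i$, this follows from $h_v\ne0$. Otherwise, choose a left null vector $g$ of $A$, rational in the entries, with $g_j=0$, $g_v\neq0$ and $g_{S_0}\ne0$. Then $g_{S_0}$ is proportional to $h$. Choose $y=A\xi$ supported on $S_0$ with $\xi_u\ne0$. Differentiating $gA=0$ with respect to $G_{vu}$ gives
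$$(\partial g)y=g_v\xi_u\ne0,\qquad\text{whereas}\quad gy=0.$$
So $\partial g$ is not proportional to $g$ on $S_0$. Thus $h$ depends on $G_{vu}$, and so does $\omega$.

Isolate a term $r/(z-a)$ of $G_{vu}$. Then $\omega=\omega_0+r\omega_1/(z-a)$, with $\omega_0$ and $\omega_1$ nonzero and independent of $(r,a)$. For small $r$, the implicit function theorem gives a real zero $\alpha$ of $\omega$ near $a$.

This zero lies outside $k$. Otherwise the independence of the feedthroughs $c_{si}$ would force all $h_s$ to vanish at $\alpha$. The edge entries of $A(\alpha)$ would then lie on a variety of codimension at least two. But together with the single number $\alpha$, they determine the feedthroughs of $A$ over the field of poles and residues. This contradicts algebraic independence.

Now write $p=\lambda+\sum_f\rho_f\tau_{j(f)}/(z-a_f)$ with $\lambda\in\Lambda$, and put
$$\lambda_\alpha=\lambda+\sum_f\frac{\rho_f\tau_{j(f)}}{\alpha-a_f}\in\Lambda.$$
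Since $\omega(\alpha)=0$, we have $\lambda_\alpha(\alpha)=p(\alpha)=\beta\tau_j(\alpha)$ for some real $\beta$. For a pole $a_e$ of $G_{ji}$, partial fractions give
$$\frac{z-a_e}{z-\alpha}\,p=\lambda+(\alpha-a_e)\frac{\lambda_\alpha-\beta\tau_j}{z-\alpha}+\frac{(\alpha-a_e)\beta\tau_j}{z-\alpha}+\sum_{f\ne e}\frac{a_f-a_e}{a_f-\alpha}\,\frac{\rho_f\tau_{j(f)}}{z-a_f}.$$
The second term lies in $\Lambda$ because $S_0$ is saturated. It tends to zero as $a_e\to\alpha$, since neither $\alpha$ nor $\lambda_\alpha-\beta\tau_j$ depends on $G_{ji}$.

After division by the coefficient of $\tau_i$, the converse of Lemma V.1 gives a competitor in which $a_e$ is no longer a pole of the edge $(i,j)$. This works for small $r$ and for $a_e$ near $\alpha$, hence on a set of positive measure. ∎

## VI. Measurement-based results

Applying Theorem V.2 at every node gives the criterion for the whole network.

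**Corollary VI.1.** A network is generically identifiable from $\mathcal C$ if and only if conditions (a)–(c) hold at every node. If no edge has order one, condition (a) alone is necessary and sufficient.

**Proof.** The first claim is Theorem V.2. The second is Theorem V.1 with $S=N$. ∎

Theorem VI.3 of [1] is the case where all edges are free. At the other extreme, we can also allow the delays of [1]. Multiply each edge function, and each admissible alternative to it, by a known factor $z^{-p_{vu}}$. We continue to assume that every admissible matrix is well posed.

**Theorem VI.1.** Let all edges be bounded and of order at least two, with arbitrary known delays. The edge $(i,j)$ is generically identifiable if and only if there is a path from $j$ to a measured node.

**Proof.** Without such a path, $CT$ does not depend on $G_{ji}$. Otherwise $j\in J$, because $F=\emptyset$. Absorb the delays of the edges leaving $i$ into the vectors $\tau_s$. Lemmas V.1 and V.2 and Proposition V.1 remain valid, as their proofs do not use the behavior of $A$ at zero or infinity.

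We claim that there is no nontrivial relation $\sum_{s\in S_0}y_s(z)\tau_s=0$ with polynomials $y_s$ of degree at most one. Up to its delay factor, we may take for $\tau_s$ the vector of transfer functions from $s$ to $\mathcal C\cup\{i\}$, in the network without the edges leaving these nodes.

It suffices to prove the claim for one specialization of the parameters. Keep only a forest of shortest paths to $\mathcal C\cup\{i\}$. In a nontrivial relation, take a node $s$ with $y_s\ne0$ at maximum distance from its root. It cannot be a root, since the roots give independent vectors. The first edge on its path has two poles that occur in no other term. Thus $y_s$ has two zeros, a contradiction.

By the claim, no parallel pair is saturated. If $\Lambda$ has rank two and $|S_0|\ge3$, then $S_0$ is not saturated either. If $i\notin\mathcal C$ and $|S_0|=2$, then $\varphi=1$ by (3) and (5). In all cases $\varphi$ is constant and no pole moves. The independence of the $\tau_s$ over $\mathbb C$ then gives $\tilde m=m$. ∎

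Under these hypotheses, one sensor in each terminal strongly connected component is enough. A complete graph needs one sensor, compared with $L-1$ when the orders are unknown [1]. Example 1 shows that "at least two" cannot be replaced by "at least one".

## VII. Algorithmic complexity

Let the graph be weakly connected, with edge set $E$. Each number $b(S,Y)$ can be computed by a maximum flow in $O(L|E|)$ operations [1].

For a node of out-degree $d$, the sets $R$, $\mathcal C^*$ and $\mathcal C^\circ$ require $O(L)$ flows. Conditions (a)–(c) require $O((d+1)L)$ more. The whole network is therefore tested in $O(L^2|E|^2)$ operations. The test depends only on whether each order is zero, one, or larger.

## VIII. Conclusions

The disjoint-path criterion extends to model sets in which any subset of the orders is known. The extension adds virtual sensors to the measured nodes and excludes two kinds of pole exchange caused by first-order dynamics. Transposing $G$ gives the corresponding results for full measurement and partial excitation.

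Two cases remain open. When weak virtual sensors are present, our criterion is exact for the set of all edges leaving a node, but for a single edge we have only the two bounds of Theorem V.1. With delays, we have treated only bounded edges of order at least two.

## Appendix: Proof of Proposition V.1

The proof uses the classical tools of specialization and Galois conjugation. We may assume $i\notin\mathcal C$. Let $q\ge2$ be the rank of $\Lambda$, and choose coordinates over $k(z)$ so that its elements have $q$ components.

Multiply $p$ by a new transcendental constant. Then
$$p=\lambda+\sum_{e=1}^{\nu}\frac{\rho_e\tau_e}{z-a_e},$$
where $\lambda\in\Lambda$ and each $\tau_e$ is one of the $\tau_j$. The list $\theta=(\lambda,\rho,a)$, with $\lambda$ expressed in a basis chosen among the $\tau_s$, consists of $t=\dim\Lambda+2\nu$ numbers that are algebraically independent over $k$. All transcendence degrees below are over $k$. Put
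$$D=\prod_e(z-a_e),\qquad P=Dp,\qquad \mathcal L_a=\Lambda\oplus\bigoplus_e\mathbb C\,\frac{\tau_e}{z-a_e}.$$

*Step 1: the competitor is generic.* The order of a vector at a point is the least order of its components. At a point of $k\cup\{\infty\}$, the order of $p$ is the least order occurring in $\Lambda$, because $\lambda$ is generic. No element of $\mathcal L_a$ has smaller order there.

At a point $\zeta\notin k$, the vector $p$ does not vanish. Otherwise $\lambda$ would satisfy $q$ independent linear equations over $k(\rho,a,\zeta)$, and $\theta$ would have transcendence degree at most $t+1-q<t$.

It follows that if $\psi p\in\mathcal L_a$, then $\psi$ has no pole and is constant.

Let $k'$ be generated over $k$ by the coefficients of the ratios of the components of $p$. The direction of $p$ agrees with that of $\tau_e$ at $a_e$, but not identically. So the $a_e$ are algebraic over $k'$. By the preceding paragraph, $k'(a)$ determines $p$ up to a constant. Thus $k'$ has transcendence degree at least $t-1$, and $\theta$ is algebraic over the coefficients of $P$.

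The vector $\tilde p$ is described by at most $t$ numbers, which generate a field containing $k'$. After $\tilde p$ is multiplied by a new transcendental constant, they have transcendence degree $t$. So $\tilde p$ has the same generic form as $p$, with $\nu$ distinct poles $\tilde a_f$, possibly attached to other vectors $\tau_j$.

Comparing orders at every point shows that $\varphi$ is a constant multiple of $D/\tilde D$, where $\tilde D=\prod_f(z-\tilde a_f)$. Rescale $\tilde p$ so that $\tilde D\tilde p=P$. Its parameters $\tilde\theta$ determine $P$, so they are algebraically independent. The roles of $\theta$ and $\tilde\theta$ are now symmetric.

Assume that $\varphi$ is not constant. Then $\nu\ge1$, and $\tilde D$ has a root $\alpha$ that is not a root of $D$. At this point, $p(\alpha)$ is parallel to some $\tau_j(\alpha)$. This imposes $q-1$ independent equations on $\lambda$, so $t\le t+1-(q-1)$. Hence $q=2$.

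It remains to prove that $S_0$ is saturated.

*Step 2: choosing a specialization.* Let $\sigma$ range over representatives of the parallel classes of the $\tau_j$. Choose $\kappa_\sigma\in k(z)$ so that $(\Lambda\wedge\sigma)/\kappa_\sigma$ consists of polynomials without a common root. Let $d_\sigma$ be their largest degree.

Let $E_\sigma$ be the set of $e$ with $\tau_e$ parallel to $\sigma$. Then
$$v_\sigma:=\frac{P\wedge\sigma}{\kappa_\sigma}=w_\sigma\prod_{e\in E_\sigma}(z-a_e).$$
The polynomial $w_\sigma$ has degree $\nu-|E_\sigma|+d_\sigma$ and does not involve $(\rho_e,a_e)$ for $e\in E_\sigma$. It is linear in $(\lambda,\rho)$, with coefficients that have no common root. So it has no root in $k$, and it is irreducible over $k(\theta)$ unless it is constant.

Call a root of $\tilde D$ *new* if it is not a root of $D$. A new root attached to the class of $\sigma$ is a root of $w_\sigma$. The splitting field of the $v_\sigma$ over $k(\theta)$ therefore contains the $\tilde a_f$. It contains all of $\tilde\theta$, by linear algebra. Let $\Gamma$ be its Galois group.

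For each $e$, extend the substitution $\rho_e=0$ to a place $\pi_e$ of this field with values in $\mathbb C\cup\{\infty\}$. Primes will denote the objects obtained from $p$ by deleting term $e$. Thus
$$\pi_e(P)=(z-a_e)P',\qquad \pi_e(v_\sigma)=(z-a_e)v'_\sigma.$$
The degree of $v_\sigma$ does not drop, so its roots have finite images. Exactly one root of $w_\sigma$ is sent to $a_e$ if $e\notin E_\sigma$, and none is if $e\in E_\sigma$.

For $\gamma\in\Gamma$, let $n(e,\gamma)$ count the indices $f$ with $\pi_e(\gamma\tilde a_f)=a_e$. Consider the average of $\sum_en(e,\gamma)$ over $\Gamma$. A common root of $D$ and $\tilde D$ contributes $1$. By irreducibility, a new root in class $\sigma$ contributes
$$\frac{\nu-|E_\sigma|}{\nu-|E_\sigma|+d_\sigma}\le1 .$$
So either some $n(e,\gamma)$ is zero, or $d_\sigma=0$ for every class containing a new root. The same alternative holds with $\theta$ and $\tilde\theta$ interchanged.

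Suppose that no count is zero in either direction. Take a root $a_e$ of $D$ that is not a root of $\tilde D$. Its class $\sigma$ has $d_\sigma=0$. Since $n(e,1)\ge1$, there is a new root in a different class $\sigma'$, and $d_{\sigma'}=0$. The map
$$\lambda\mapsto\left(\frac{\lambda\wedge\sigma}{\kappa_\sigma},\ \frac{\lambda\wedge\sigma'}{\kappa_{\sigma'}}\right)$$
then embeds $\Lambda$ in $\mathbb C^2$. No nonzero element of $\Lambda$ vanishes at a point outside $k$, so $S_0$ is saturated.

By symmetry, and after replacing $\tilde\theta$ by a conjugate, we may now assume that $n(e,1)=0$ for some $e$.

*Step 3: saturation.* Write $a_*=a_e$ and $\alpha_f=\pi_e(\tilde a_f)$. Each $\alpha_f$ is a root of the corresponding $v'_\sigma$. It is therefore algebraic over $k(\theta')$ and lies outside $k$.

The $\alpha_f$ are distinct. Indeed, each $v'_\sigma$ has simple roots, and a common root of two of them would be a zero of $P'$ outside $k$, contrary to Step 1.

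Let $\mathcal L_\alpha$ be the space associated with the poles $\alpha_f$ and the competitor's vectors $\tau_j$. Since these poles are distinct and outside $k$, the coordinates of $\tilde p=P/\tilde D$ stay finite under $\pi_e$. We obtain
$$p^0:=\frac{(z-a_*)P'}{\prod_f(z-\alpha_f)}\in\mathcal L_\alpha .$$
The number $a_*$ is transcendental over $k(\theta',\alpha)$. Taking the coefficient of $a_*$ gives $p^0/(z-a_*)\in\mathcal L_\alpha$.

Consider
$$\mathcal L^0=\{y\in\mathcal L_\alpha:y(a_*)=0\}.$$
This space contains $p^0$, is defined over $k(a_*,\alpha)$, and has dimension $\dim\Lambda+\nu-2$.

Together, $a_*$, $\alpha$ and $p^0$ determine $a_*$ and $P'$. By Step 1 applied to $p'$, these have transcendence degree $t-1$. The numbers $a_*$ and $\alpha$ account for at most $\nu+1$ of this. The coordinates of $p^0$ in $\mathcal L^0$ must account for the remaining $\dim\Lambda+\nu-2$. Hence $p^0$ lies in no proper subspace of $\mathcal L^0$ defined over $k(a_*,\alpha)$.

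Consequently $y/(z-a_*)\in\mathcal L_\alpha$ for every $y\in\mathcal L^0$. If $y\in\Lambda$ vanishes at $a_*$, this quotient has no pole at any $\alpha_f$, so it lies in $\Lambda$. Thus $S_0$ is saturated. ∎
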